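\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ish}[1]{|#1\rangle\!\rangle}
\newcommand{\T}{{\cal T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Geometrical Tachyon Kinks\\[4pt] on a Ring of $NS$5 Branes.}

\vspace{25pt}
{\bf Abstract}
\end{center}

We construct kinks of the geometrical tachyon near $k$ $NS$5-branes on a ring. They are exact in $\alpha'$ for every $k\ge2$, and the fivebranes are not smeared. A helical tachyon profile of period $2\pi\sqrt k\,l_s$ is an exactly marginal deformation of the $Dp$-brane at the centre of the ring. It carries this brane into a staircase of BPS branes suspended between neighbouring fivebranes. Bound states of $Dp$-branes give staircases of longer chords, including the diameter. We find the boundary state, energy, pressure and Neveu-Schwarz spectrum along the whole family. A staircase is free of tachyons precisely when its steps are at least $2\pi l_s/\sqrt k$ apart, and a subcritical electric field along the steps does not change this. We also compute the four-tachyon disc amplitude at finite $k$. It shows that the quartic coupling governing the planar kinks of the DBI action is corrected by the factor $(k/2\pi)\tan(2\pi/k)$. Finally we condense the geometrical and open string tachyons together on a Non-BPS brane.

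\section{Introduction.}

Our firmest knowledge of tachyon kinks comes from the worldsheet. On a Non-BPS brane the profile $T\propto\cos(x/\sqrt2\,l_s)$ is exactly marginal, and it turns the brane into an array of BPS branes and antibranes \cite{senkink,senreview}. This gives the descent relation without any use of an effective action.

Kutasov observed that the position of a $D$-brane near $NS$5-branes behaves much like the open string tachyon \cite{kutasov}. Thomas and Ward \cite{tw} applied this idea to a ring of $k$ fivebranes of radius $R$. They found a geometrical tachyon with a cosine potential, periodic kinks given by elliptic functions, and a limiting kink of tension $2R\tau_p$ across the diameter. Their analysis uses the DBI action and a smeared ring, so it requires large $k$. They asked what happens for the exact ring, and what happens when the geometrical and open string tachyons condense at the same time.

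The ring is a solvable conformal field theory \cite{sfetsos,gk}. Boundary states are known both for the unstable brane at its centre and for the BPS branes suspended between fivebranes, and the tachyon mass is known exactly \cite{es,ipt}. For $k=2$ the central brane is an ordinary Non-BPS brane \cite{sengeo,israel}, so the solution of \cite{senkink} applies to it. For $k>2$ we know of no exact solution in which the geometrical tachyon has condensed to form kinks.

In this paper we give such solutions for all $k$. The tachyon is complex, and the profile that can be treated exactly winds around the ring instead of oscillating along a diameter. The method is the $SU(2)$ rotation of \cite{cklm,pt,senkink,rs}, used at level $k$. We also rely on the relation between $SU(2)$ branes and parafermion branes found in \cite{mms}, and used for deformed WZW models in \cite{forste,fgk}. A bosonic relative of our boundary interaction is the parafermionic sine-Gordon model of \cite{lukyanov}. What is new here is the resulting family of superstring solutions in the ring, its spectrum and stability, and the four-tachyon amplitude.

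We first review the background and its branes, and then map the tachyon to an $SU(2)$ current. Section 4 constructs the kinks and determines their stability. Section 5 returns to the planar kinks of \cite{tw}, and section 6 treats Non-BPS branes. We work at string tree level and set $l_s^2=\alpha'=1$.

\section{Ring background.}

The fivebranes extend along $x^0,\ldots,x^5$ and sit in the plane $z=x^6+ix^7$ at
\be
z_a=Re^{i\pi(2a+1)/k},\qquad a\in\mathbb Z_k .
\ee
As in \cite{tw} we drop the constant term in the harmonic function. This is the double scaling limit, in which the transverse theory is a $\mathbb Z_k$ orbifold of the supersymmetric cigar $SL(2,\mathbb R)_k/U(1)$ times the $N=2$ minimal model ${\cal M}_k=SU(2)_k/U(1)$ \cite{sfetsos,gk,ipt}. The minimal model describes the disc $|z|\le R$. We now collect the known facts that we need.

Let ${\cal H}_j$, $0\le2j\le k-2$, be a module of bosonic $SU(2)_{k-2}$. Let $F_s$, $s\in\mathbb Z_4$, be the states of a complex fermion $\chi^\pm$ with charge in $\frac s2+2\mathbb Z$. The total current $J^3$ has level $k$, and the modules of ${\cal M}_k$ are defined by
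\be\label{branch}
{\cal H}_j\otimes F_s=\bigoplus_{m\in\mathbb Z}{\cal H}_{j,m,s}\otimes{\rm Fock}_m .
\ee
Here ${\rm Fock}_m$ is the Fock space of $J^3$ with $J^3_0=m/2$ and lowest weight $m^2/4k$. The module ${\cal H}_{j,m,s}$ requires $2j+m+s$ to be even, depends on $m$ modulo $2k$, and obeys
\be\label{ident}
(j,m,s)\sim(\tfrac k2-1-j,\;m+k,\;s+2).
\ee
Closed strings carry the same $(j,m)$ on the left and right. The rotation $\omega$ of the disc by $2\pi/k$ acts on them as $e^{2\pi im/k}$.

The branes of interest sit at the tip of the cigar \cite{es,ipt,israel}. Given a superconformal boundary condition $B$ for ${\cal M}_k\times\mathbb R^{5,1}$, one tensors it with the tip brane and sums over images under the orbifold and GSO groups. This operation is linear in $|B\rangle$, and the tension is proportional to the disc partition function of $B$. The NS open strings are the GSO projection of
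\be\label{open}
\bigoplus_{r\in\mathbb Z}{\cal I}_r\otimes{\cal H}(B,\omega^rB),
\ee
where ${\cal H}(B,B')$ is the space of strings between $B$ and $B'$. The module ${\cal I}_0$ is the vacuum module of the cigar, and for $r=0$ the projection keeps odd fermion number. For $r\ne0$ the lowest weight in ${\cal I}_r$ is
\be\label{cigar}
r^2/k+|r|-\tfrac12>\tfrac12 .
\ee
A physical state of weight $h$ has $M^2=h-\frac12$. It is therefore enough to solve the problem in ${\cal M}_k\times\mathbb R^{5,1}$.

We single out a direction $x=x^1$, with worldsheet fields $X,\psi$, and impose Neumann conditions on $x^0,x^2,\ldots,x^p$. Two kinds of brane will appear.

The first is Dirichlet in $x$ and has an A-type Cardy state in ${\cal M}_k$,
\be\label{cardy}
|A;L,M\rangle\propto\sum_{[j,m,s]}b_j\,e^{i\pi Mm/k}\ish{j,m,s},\qquad
b_j=\frac{\sin\frac{\pi L(2j+1)}k}{\sqrt{\sin\frac{\pi(2j+1)}k}} .
\ee
The sum is over classes under (\ref{ident}), $1\le L\le k-1$, and $L+M$ is odd. This is a BPS $Dp$-brane along the chord joining the fivebranes at angles $\pi(M\pm L)/k$. We call it a wall. Its tension is
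\be\label{wall}
\sigma_L=2R\tau_p\sin(\pi L/k),
\ee
where $\tau_p$ is the $Dp$-brane tension in flat space. The limiting kink of \cite{tw} is the case $L=k/2$.

The second, $G_L$, is Neumann in $x$ and has a B-type state in ${\cal M}_k$. Up to normalisation, this state is the $m=0$ part of (\ref{cardy}) with the left-moving $U(1)$ charge reversed \cite{mms}. The brane $G_1$ is the $Dp$-brane at the centre of the ring, and $G_L$ is a disc-shaped bound state of $L$ such branes. The geometrical tachyon is the pair of boundary fields
\be
\phi^\pm\in{\cal H}_{0,\pm2,2},\qquad h=\frac12-\frac1k,\qquad M^2=-\frac1k .
\ee

\section{Tachyon map.}

The DBI action suggests which profile to try. Inside the smeared ring write $z=R\sin\vartheta\,e^{i\varphi}$, so that $\sqrt k\,\vartheta$ is the tachyon of \cite{tw}. A static profile has energy density
\be\label{dbi}
\tau^u\sqrt{\cos^2\vartheta\,(1+k\vartheta'^2)+k\varphi'^2\sin^2\vartheta},\qquad \tau^u=\frac{R\tau_p}{\sqrt k}.
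\ee
If $\varphi'=1/\sqrt k$, this equals $\tau^u$ for any constant $\vartheta$. Hence the helices
\be\label{helix}
z=R\sin\theta\;e^{ix/\sqrt k},\qquad 0\le\theta\le\pi/2,
\ee
form a family of solutions of equal energy.

The reason for this flat direction is a current algebra. Identify the boson in (\ref{branch}) with the chiral part of $X$, and put $\chi^3=\psi$. Then (\ref{branch}) says that ${\cal M}_k$, $X$ and $\psi$ combine into supersymmetric $SU(2)_k$, with fermions $\chi^a$ and total currents $J^a=G_{-1/2}\chi^a$. The zero modes $J^a_0$ commute with the $N=1$ supercurrent $G$. On a Neumann boundary, ${\rm Fock}_m$ has momentum $m/2\sqrt k$, and so
\be\label{map}
\chi^\pm=\phi^\pm e^{\pm iX/\sqrt k},\qquad J^\pm=G_{-1/2}\big(\phi^\pm e^{\pm iX/\sqrt k}\big).
\ee
Thus the vertex operator of an infinitesimal helix is the current $J^1$. This is the exact form of the tachyon map.

We also need the map for closed strings. A state of the WZW model with charges $(m,\bar m)$ has $(p_L,p_R)=(m,\bar m)/\sqrt k$ along $x$. Let $N$ be a multiple of $k$, and orbifold by $\exp[2\pi i(J^3_0-\bar J^3_0)/N]$. The projection imposes $m-\bar m\in2N\mathbb Z$. This matches the left and right labels of ${\cal M}_k$, and gives the winding numbers of a circle of circumference $Nd$, where
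\be
d=2\pi/\sqrt k .
\ee
The twisted sectors supply the remaining momenta. So the orbifold is ${\cal M}_k$ times this circle, which is the familiar T-duality between $SU(2)$ and a parafermion times a boson. As $N\to\infty$ the projector becomes
\be\label{proj}
\Pi=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}\,e^{i\alpha(J_0^3-\bar J_0^3)} .
\ee
Its image consists of states with $m=\bar m$, which have momentum $m/\sqrt k$ along the non-compact direction $x$.

\section{Geometrical tachyon kinks.}

\subsection{The boundary state.}

Let $|L\rangle$ be the Cardy state of the supersymmetric WZW model with coefficients $b_j$, in which all three fermions are glued in the same way. We use conventions in which $J_0^3-\bar J_0^3$ annihilates it. The formulas below hold in both the NS-NS and R-R sectors. We define
\be\label{state}
|L,\theta\rangle=\Pi\,e^{i(\pi-2\theta)J^1_0}\,|L\rangle,\qquad 0\le\theta\le\pi/2 .
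\ee
The exponential translates the brane on the group manifold by
\be
g=\sin\theta+i\cos\theta\,\sigma_1 .
\ee
This gives another superconformal boundary condition, and $\Pi$ is the sum over its orbifold images. Hence (\ref{state}) is a consistent superconformal boundary state for every $\theta$. Changing $\theta$ inserts the boundary integral of $J^1$, which is self-local and therefore exactly marginal \cite{rs}. We check the Cardy condition directly in section 4.3. It remains to identify the two ends of the family.

At $\theta=0$ the rotation reverses $J^3$ and $\chi^3$ and exchanges $\chi^\pm$. So $X$ and $\psi$ are Neumann. The $N=2$ current $\chi^+\chi^--\frac2kJ^3$ is also reversed, so the gluing in ${\cal M}_k$ is B-type. The rotated state has $m=-\bar m$, and $\Pi$ leaves only $m=0$, with coefficients $b_j$. This is the definition of $G_L$. By (\ref{map}), the tangent to the family at this point is the helical tachyon.

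At $\theta=\pi/2$ the projector acts trivially. Inserting (\ref{branch}) into the Ishibashi states gives
\be\label{end}
|L,\pi/2\rangle\propto\sum_{j,s}\sum_{m\in\mathbb Z}b_j\,\ish{j,m,s}\otimes\ish{p=m/\sqrt k},
\ee
where the last factor obeys Dirichlet gluing. We claim that
\be\label{stair}
|L,\pi/2\rangle=\sum_{M\in\mathbb Z,\ L+M\ {\rm odd}}|A;L,M\rangle\otimes|D,\;x=\pi M/\sqrt k\rangle .
\ee
To see this, write $|D,x\rangle\propto\int dp\,e^{-ipx}\ish{p}$. The sum over $M$ of $e^{i\pi M(m/k-p/\sqrt k)}$ forces $p=(m+kl)/\sqrt k$ with $l\in\mathbb Z$, and leaves the phase $(-1)^{(L+1)l}$. For even $l$ we relabel $m+kl\to m$. For odd $l$ we use (\ref{ident}), and the phase is absorbed by $b_{k/2-1-j}=(-1)^{L+1}b_j$. Each term of (\ref{end}) then appears exactly once. The normalisation, one wall per length $d$, is confirmed in section 4.3.

The state (\ref{stair}) is a spiral staircase of BPS walls. Each wall lies a distance $d$ beyond the previous one and is rotated by $2\pi/k$. For $L=1$ the $Dp$-brane jumps from each fivebrane to the next, and goes once around the ring in a length $2\pi\sqrt k$. For $L=k/2$ every step is the diameter kink of \cite{tw}. For $k=2$ the steps are alternately branes and antibranes with $d=\pi\sqrt2$, which is the solution of \cite{senkink}.

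\subsection{Energy and shape.}

The vacuum is $SU(2)$ invariant, so its coefficient in (\ref{state}) does not depend on $\theta$. The mean energy density is therefore constant along the family. Evaluating it at the two ends gives the descent relation for the tension $\T_L$ of $G_L$,
\be\label{descent}
\sigma_L=\frac{2\pi}{\sqrt k}\,\T_L,\qquad \T_1=\frac{\sqrt k}{\pi}\sin\frac\pi k\;R\tau_p .
\ee
The factor $\sqrt k$ agrees with the ratio of B-type and A-type masses in \cite{mms}, and here it is explained by the spacing of the kinks. At large $k$ we recover $\T_1\to\tau^u$.

The pressure is linear in the zero momentum coupling to $\psi\bar\psi$ \cite{senreview}. Relative to its Neumann value this coupling is $\cos2\theta$, from the adjoint action of $g$. Since $T_{xx}$ is $-\T_L$ for Neumann gluing and zero for Dirichlet gluing,
\be
T_{xx}=-\T_L\cos^2\theta .
\ee

The shape is measured by the chiral primaries $(j,2j,0)$, which become the functions $z^{2j}$ at large $k$. With momentum $2j/\sqrt k$ they are highest weight states of spin $j$, so their one-point functions are proportional to
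\be
b_j\,(g_{11})^{2j}=b_j\sin^{2j}\theta .
\ee
For $L=1$ this is how the moments of (\ref{helix}) depend on $\theta$. In this sense the helix has radius $R\sin\theta$ at every $k$.

\subsection{Open string spectrum.}

In the annulus amplitude, (\ref{proj}) replaces $g$ on one boundary by $e^{i\alpha\sigma_3/2}ge^{-i\alpha\sigma_3/2}$. Write the eigenvalues of the relative group element as $e^{\pm i\pi\nu}$. Taking the trace gives $\cos\pi\nu=\sin^2\theta+\cos^2\theta\cos\alpha$, that is
\be\label{nu}
\sin\frac{\pi\nu}2=\cos\theta\,\sin\frac\alpha2,\qquad |\nu|\le\nu_*\equiv1-\frac{2\theta}\pi .
\ee
The closed string channel contains the characters with $e^{2\pi i\nu J_0^3}$ inserted. We apply their modular transformation and the Verlinde formula. The bosons contribute level $k-2$ and the fermions level $2$, so the NS partition function per length $d$ is
\be\label{annulus}
Z=\int_{-\pi}^\pi\frac{d\alpha}{2\pi}\sum_{\ell=0}^{\min(L,k-L)-1}{\rm Tr}_{V_\ell}\,
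e^{-\beta\left(L_0+\nu J_0^3+k\nu^2/4-c/24\right)} .
\ee
Here $V_\ell$ is ${\cal H}_\ell$ times the NS space of the three fermions. The R-R exchange gives the same expression with the fermion parity $(-1)^F$ of $V_\ell$ inserted. The multiplicities are non-negative integers for each $\alpha$, as the Cardy condition requires. The variable $\alpha$ is the Bloch momentum of the screw motion that preserves the brane. For $k=2$ this is the supersymmetric analogue of the band structure of \cite{pt}.

By (\ref{branch}), a state of weight $h_0$ in ${\cal H}_{\ell,m,s}$ gives
\be\label{weight}
h=h_0+\frac{(m+k\nu)^2}{4k}+(\text{oscillators of }X,\psi).
\ee
At $\theta=0$ we have $\nu=\alpha/\pi$. For each $m$ modulo $2k$, the momentum $q=(m+k\nu)/2\sqrt k$ covers the real line once, with measure $d\cdot dq/2\pi$. This is the known spectrum of a single $G_L$ \cite{israel}. At $\theta=\pi/2$ we have $\nu=0$, and $m=2n$ gives the stretching energy $(nd/2\pi)^2$. This is the spectrum of strings from one wall to all the walls of (\ref{stair}). Both normalisations are thus confirmed.

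The two components of the geometrical tachyon are the states $\chi^\pm_{-1/2}|0\rangle$ in $V_0$. Their exact dispersion relation is
\be\label{disp}
M^2=\frac{k\nu^2}4\pm\nu ,
\ee
with $\nu(\alpha)$ given by (\ref{nu}).

We can test this against the DBI action. Put $\vartheta=\theta+\xi/\sqrt k$ and $\varphi=(x+\eta/\sin\theta)/\sqrt k$. The quadratic Lagrangian is $\tau^u$ times
\be
\tfrac12\big[\dot\xi^2+\dot\eta^2-\cos^2\theta\,(\xi'^2+\eta'^2)\big]-\frac{2\cos\theta}{\sqrt k}\,\xi\eta' .
\ee
A wave of momentum $Q$ has $M^2=Q^2\cos^2\theta\pm2Q\cos\theta/\sqrt k$. This is (\ref{disp}) for small $\alpha=Qd$, where $\nu\simeq2Q\cos\theta/\sqrt k$.

\subsection{Stability.}

We call a solution stable if it has no open string tachyon. The image $\omega^rB$ is given by (\ref{state}) with $g\to e^{2\pi ir\sigma_3/k}g$. Strings ending on it therefore have weights of the form (\ref{weight}), which are non-negative. By (\ref{cigar}) all sectors of (\ref{open}) with $r\ne0$ are massive. Any excitation of $\psi$, $X$, the other flat fields or ${\cal I}_0$ costs at least $\frac12$. So the tachyons are exactly the odd states of (\ref{annulus}) with $h<\frac12$.

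For $\theta<\pi/2$, (\ref{disp}) is negative at small non-zero $\nu$, so the helix is unstable. For $\theta=\pi/2$ we have $h=L_0$. Every odd state of $V_\ell$ contains a fermion oscillator, so $h\ge\frac12$. Thus, for every $k$ and $L$, the staircase is the only stable member of the family.

For $L=1$ we can find the lowest mass in closed form. The odd modules are ${\cal H}_{0,2n,2}$. For $1\le n\le k-1$ their lowest weight is $n(k-n)/k-\frac12$, and for $n=0$ there is no state below $\frac32$. Only $n=\pm1$ modulo $k$ lies below $\frac12$. Minimising (\ref{weight}) over $|\nu|\le\nu_*$ gives
\be
M^2_{\rm min}=\begin{cases}-1/k, & \theta\le\dfrac\pi2-\dfrac\pi k,\\[8pt]
-\nu_*\left(1-k\nu_*/4\right), & \theta\ge\dfrac\pi2-\dfrac\pi k .\end{cases}
\ee
The lowest mass keeps its value at the centre until the helix is within an angle $\pi/k$ of the ring, and then rises to zero. The smeared description does not resolve this last region.

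Once the staircase is reached, the walls can be moved independently along $x$. Give them a uniform spacing $d'$. Strings between walls $n$ steps apart have $M^2$ shifted by $n^2(d'^2-d^2)/4\pi^2$, and the bound for $r\ne0$ is unaffected. At $d'=d$ there are no tachyons, and the strings $\chi^\pm_{-1/2}|0\rangle$ between neighbours are massless. Hence
\be\label{threshold}
\text{the staircase is stable if and only if}\quad d'\ge2\pi/\sqrt k .
\ee

Now add a constant electric field $|E|<1$ along a worldvolume direction $y$ perpendicular to $x$, as in \cite{tw}. It changes only the boundary state of $(x^0,y)$, which played no part above. The family (\ref{state}) and the criterion (\ref{threshold}) are therefore unchanged, with masses measured in the open string metric. Stable charged kinks exist for every subcritical field. In \cite{tw} only $E=0$ and $E=1$ were found to be stable. The difference arises because the DBI determinant for this field is $(1-E^2)(1+\tilde T'^2)$, and the expansion used there omits the cross term.

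\section{Planar kinks.}

The elliptic kinks of \cite{tw} lie along a diameter, and at small amplitude they are superpositions of two opposite helices. To find their behaviour at finite $k$ we need the interaction between the two. This follows from the four-tachyon amplitude on $G_1$.

\subsection{The four-tachyon amplitude.}

Take $k\ge3$. Let legs 1 and 2 be $\phi^+e^{ip\cdot X}$ and legs 3 and 4 be $\phi^-e^{ip\cdot X}$, with $p_i^2=1/k$. Define
\be
s=-(p_1+p_2)^2,\quad t=-(p_1+p_3)^2,\quad u=-(p_1+p_4)^2,\quad s'=s+4/k ,
\ee
so that $s'+t+u=0$. We put legs 1 and 2 in the zero picture, where they become $(G_{-1/2}\phi^++\sqrt2\,p\cdot\psi\,\phi^+)e^{ip\cdot X}$. The field $\phi^+$ is chiral, so $G_{-1/2}$ lowers its $N=2$ charge by one. Charge conservation removes every term containing $G_{-1/2}\phi^+$. What remains is proportional to $2p_1\cdot p_2=-(s+2/k)$ times the correlator of four $\phi$'s.

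By (\ref{map}), this correlator is a free fermion correlator divided by a free boson correlator. For insertions at $w_i$ its modulus is
\be
\left|\frac{w_{12}w_{34}}{w_{13}w_{14}w_{23}w_{24}}\right|^{1-2/k}.
\ee
The relative signs of the different orderings do not depend on the momenta. We may fix them at $p_1=p_2=-p_3=-p_4$, where all fields are free fermions and the integrand is the rational function $1/(w_{13}w_{14}w_{23}w_{24})$. Setting $(w_1,w_2,w_3,w_4)=(w,\infty,0,1)$, the amplitude is proportional to $(s+2/k)\,I$, where
\be
I=\int_{-\infty}^\infty dw\,\frac{|w|^{-t}|w-1|^{-u}}{w(w-1)}=B(-t,1-s')+B(-u,1-s')-B(-t,-u).
\ee
The reflection formula for $\Gamma$ turns this into
\be
I=-\frac1\pi\,\Gamma(1-s')\Gamma(-t)\Gamma(-u)\,\big(\sin\pi s'+\sin\pi t+\sin\pi u\big).
\ee
Since $s'+t+u=0$, the bracket equals $-4\sin\frac{\pi s'}2\sin\frac{\pi t}2\sin\frac{\pi u}2$. Hence
\be\label{amp}
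{\cal A}=\frac{(s+2/k)(s+4/k)}{2\T_1}\,f(s+4/k)\,f(t)\,f(u),\qquad
f(v)=\Gamma(1-v)\,\frac{\sin(\pi v/2)}{\pi v/2}.
\ee
To fix the constant we used the fact that, for canonically normalised fields, the disc normalisation is a universal number divided by the tension. At $1/k=0$ the same calculation describes a flat complex transverse coordinate, whose low energy amplitude is $s^2/2\T_1$.

There are two checks. First, the DBI action of \cite{tw}, written in terms of the canonical field $\Phi=\sqrt{k\tau^u/2}\,z/R$, has the quartic term
\be
\frac1{2\tau^u}\Big(|(\partial\Phi)^2|^2-\frac2k|\Phi|^2\,\partial\Phi\cdot\partial\bar\Phi+\frac1{k^2}|\Phi|^4\Big).
\ee
Its vertex is $[(s+2/k)^2+2s/k+4/k^2]/2\tau^u$, which is the prefactor in (\ref{amp}). Second, at $k=2$ the formula reduces to $-f(s)f(t)f(u)/2\T_1$. This is fully crossing symmetric, as it must be for the real tachyon of a Non-BPS brane.

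\subsection{The quartic potential.}

Consider
\be
\Phi=a\,e^{iqx}+b\,e^{-iqx},\qquad \delta=q^2-1/k ,
\ee
with $\delta$ small, and integrate out all other modes at tree level. At $\delta=0$ the quartic potential for $a$ and $b$ is minus the on-shell amplitude, provided that this has no pole at the relevant momenta.

The terms $|a|^4$ and $|b|^4$ have $s=-4/k$ and $t=u=0$. There (\ref{amp}) vanishes, as section 4 requires. The term $|a|^2|b|^2$ has $s=t=0$ and $u=-4/k$, and involves
\be\label{factor}
f(4/k)f(-4/k)=\frac k{2\pi}\tan\frac{2\pi}k .
\ee
This is finite except at $k=4$, where ${\cal H}_{0,4,2}$ contains an extra massless field. We exclude that case. Translations and $\mathbb Z_k$ also allow $(ab)^n$ when $k$ divides $2n$, but these terms are then at least of sixth order. The energy density is therefore
\be\label{pot}
{\cal E}=\T_1+\delta\,(|a|^2+|b|^2)-\frac{2\tan(2\pi/k)}{\pi k\,\T_1}\,|a|^2|b|^2+\ldots
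\ee

At $\delta=0$ the cubic field equations force $ab=0$. Thus for $k=3$ and $k\ge5$ the helices are the only exactly marginal tachyon profiles that depend on $x$ alone.

A planar kink has $b=\bar a$, which is a consistent truncation by the symmetry $z\to\bar z$. Extremising (\ref{pot}) gives
\be\label{planar}
|a|^2=\frac{\pi k}2\cot\frac{2\pi}k\;\T_1\,\delta+O(\delta^2),\qquad
\frac{\cal E}{\T_1}=1+\frac{\pi k}2\cot\frac{2\pi}k\;\delta^2+O(\delta^3).
\ee
The second relation connects the energy to the period, so it does not depend on field definitions. For comparison, the solution of \cite{tw} with amplitude $AR$ has $k\delta=A^2/2+\ldots$ and ${\cal E}/\tau^u=1+A^4/16+\ldots$. This is the large $k$ limit of (\ref{planar}). At $k=3$ the cotangent is negative. The planar kinks then branch off towards longer periods and lower energy, opposite to the DBI prediction.

\section{Non-BPS branes.}

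Take $p\ge2$ of the wrong parity for a BPS brane. The Non-BPS brane at the centre of the ring has $\sqrt2$ times the NS-NS part of the boundary state of $G_L$, and it carries both tachyons. The open string tachyon has the exactly marginal profile $\lambda\cos(y/\sqrt2)$ along a second direction $y$ \cite{senkink}. Its vertex operator involves only $y$, its fermionic partner and a Chan-Paton factor. The current $J^1$ is Grassmann even, has trivial Chan-Paton factor, and involves only ${\cal M}_k$, $X$ and $\psi$. The two operators commute and have a regular product. So both deformations can be applied together, and they give an exact solution for every pair $(\theta,\lambda)$.

When both reach their critical values, each wall of the staircase breaks into alternating BPS branes and antibranes, spaced by $\pi\sqrt2$ along $y$. The result is a rectangular lattice of suspended $D(p-1)$-branes. By (\ref{descent}) the energy per site is
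\be
\sqrt2\,\T_L\cdot d\cdot\pi\sqrt2=2\pi\sigma_L=2R\,\tau_{p-1}\sin(\pi L/k),
\ee
which is their BPS tension. For the diameter this is the value $2\pi\times2R\tau_p$ obtained in \cite{tw}, where a smearing around the ring was offered as one possible interpretation. We see that the factor $2\pi$ is the ratio $\tau_{p-1}/\tau_p$, and that each defect is a single suspended brane.

\section{Discussion.}

We have found that the geometrical tachyon of the fivebrane ring has exact kink solutions at every $k$. They are generated by an $SU(2)$ current, and they connect each unstable central brane $G_L$ to a staircase of BPS walls. Every suspended BPS wall of the ring arises in this way. The solution of \cite{senkink} is the case $k=2$, and the DBI helices are the limit $k\to\infty$. So the analogy between the two tachyons extends to the exact marginal deformation and its descent relation.

These results hold at string tree level and in the double scaling limit. For the planar kinks we have obtained the leading term in the amplitude expansion, exactly in $k$, and not a boundary state at finite amplitude. The case $k=4$, where an additional massless field enters, needs a separate treatment of that expansion.

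Time dependence remains open. The continuation of $x$ to imaginary values, which gives the rolling tachyon at $k=2$, does not keep the helix real for $k>2$. The amplitude (\ref{amp}) holds for general on-shell momenta, and it could be used to study rolling solutions and vortex lattices perturbatively at finite $k$.

\begin{thebibliography}{99}
\bibitem{senkink} A.~Sen, \emph{SO(32) spinors of type I and other solitons on brane-antibrane pair}, hep-th/9808141; \emph{BPS D-branes on non-supersymmetric cycles}, hep-th/9812031.
\bibitem{senreview} A.~Sen, \emph{Tachyon dynamics in open string theory}, hep-th/0410103.
\bibitem{kutasov} D.~Kutasov, \emph{D-brane dynamics near NS5-branes}, hep-th/0405058; \emph{A geometric interpretation of the open string tachyon}, hep-th/0408073.
\bibitem{tw} S.~Thomas and J.~Ward, \emph{Geometrical tachyon kinks and NS5 branes}, hep-th/0502228.
\bibitem{sfetsos} K.~Sfetsos, \emph{Branes for Higgs phases and exact conformal field theories}, hep-th/9811167.
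\bibitem{gk} A.~Giveon and D.~Kutasov, \emph{Little string theory in a double scaling limit}, hep-th/9909110.
\bibitem{es} T.~Eguchi and Y.~Sugawara, \emph{Conifold type singularities, N=2 Liouville and SL(2,R)/U(1) theories}, hep-th/0411041.
\bibitem{ipt} D.~Isra\"el, A.~Pakman and J.~Troost, \emph{D-branes in little string theory}, hep-th/0502073.
\bibitem{sengeo} A.~Sen, \emph{Geometric tachyon to universal open string tachyon}, hep-th/0703157.
\bibitem{israel} D.~Isra\"el, \emph{Comments on geometric and universal open string tachyons near fivebranes}, hep-th/0703261.
\bibitem{cklm} C.~Callan, I.~Klebanov, A.~Ludwig and J.~Maldacena, \emph{Exact solution of a boundary conformal field theory}, hep-th/9402113.
\bibitem{pt} J.~Polchinski and L.~Thorlacius, \emph{Free fermion representation of a boundary conformal field theory}, hep-th/9404008.
\bibitem{rs} A.~Recknagel and V.~Schomerus, \emph{Boundary deformation theory and moduli spaces of D-branes}, hep-th/9811237.
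\bibitem{mms} J.~Maldacena, G.~Moore and N.~Seiberg, \emph{Geometrical interpretation of D-branes in gauged WZW models}, hep-th/0105038.
\bibitem{forste} S.~F\"orste, \emph{D-branes in a marginally deformed WZW model}, hep-th/0212199.
\bibitem{fgk} S.~Fredenhagen, M.~Gaberdiel and C.~Keller, \emph{Bulk induced boundary perturbations}, hep-th/0609034.
\bibitem{lukyanov} S.~Lukyanov, \emph{Notes on parafermionic QFT's with boundary interaction}, hep-th/0606155.
\end{thebibliography}

\end{document}
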